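# The Hopkins–Singer quadratic functor in every degree, with optimal denominators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a family $E/S$ of relative dimension $4k-i$ with an integral Wu structure $\lambda$, Hopkins and Singer refine $\frac18\int_{E/S}(\lambda^2-L_k)$ to an ordinary differential $i$-cocycle on $S$, provided $i\le 2$. We remove this restriction. Their functor extends to $i=3$ and to no higher degree. For every non-negative relative dimension we determine exactly which multiples of the invariant have such a refinement. We also determine exactly which multiples have a refinement satisfying transitivity.

## 1. Introduction

### 1.1. The problem

We follow the conventions of [HS]. Manifolds are compact, possibly with corners, and maps are neat. For $f:E\to S$ put $T_f=TE-f^*TS$. Let $v=\mathrm{Sq}^{-1}w$ be the total Wu class, and let $L$ be the Hirzebruch class, with series $x/\tanh x$.

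For $\Lambda=\mathbb Z$ or $\mathbb Q$, let $\check{\mathcal H}^i(S;\Lambda)$ be the groupoid of differential cocycles $(c,h,\omega)$ with $c\in Z^i(S;\Lambda)$. It is trivial for $i<0$.

Fix $k\ge1$. A *family* $E/S$ is an $\check H$-oriented map $f:E\to S$, together with a cocycle $\nu$ representing $v_{2k}(T_f)$ and a rational differential cocycle $\check L$ refining $L_k(T_f)$. As in [HS, §5.1], the underlying cocycles are pulled back from $BSO$ along a chosen classifying map. The *degree* of the family is
$$i=4k-(\dim E-\dim S).$$
Let $\check{\mathcal H}^{2k}_\nu(E)$ be the groupoid of differential integral Wu structures [HS, §2.5].

We look for functors $\kappa_{E/S}:\check{\mathcal H}^{2k}_\nu(E)\to\check{\mathcal H}^i(S;\mathbb Z)$ with the following properties. Here $N\geq 1$ is an integer, called the *level*, and all isomorphisms are natural.

**(i) Normalization.** In $\check{\mathcal H}^i(S;\mathbb Q)$, that is, modulo torsion,
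$$\kappa_{E/S}(\lambda)\cong\frac N8\int_{E/S}(\lambda\cup\lambda-\check L).$$

**(ii) Symmetry.** There are isomorphisms $\tau(\lambda):\kappa(-\lambda)\to\kappa(\lambda)$ with $\tau(\lambda)\tau(-\lambda)=\mathrm{id}$.

**(iii) Base change.** The functors commute with restriction to closed submanifolds of $S$ transverse to $f$.

**(iv) Transitivity.** Suppose $E\to B\to S$ is a composite in which $B/S$ is stably framed, compatibly with its $\check H$-orientation. Then $\kappa_{E/S}\cong\int_{B/S}\kappa_{E/B}$. The integral is that of ordinary differential cocycles [HS, §3.4].

**(v) Quadratic law.** The functor $q(x)=\kappa(\lambda-2x)$ satisfies
$$q(x+x')-q(x)-q(x')+q(0)\cong N\int_{E/S}x\cup x'.$$

### 1.2. Previous results

The main theorem of Hopkins and Singer [HS, Theorem 2.17 and Corollary 2.18] treats $N=1$ and $i\le2$. For $i>2$ they obtain a differential function to the Anderson dual $\tilde I$ of the sphere, and not a differential cocycle.

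Their proof establishes transitivity for integration in $\tilde I$. In degree 2 this is integration of *graded* line bundles, and forgetting the grading introduces signs. Theorem 2 below shows that no choice of $\kappa$ removes these signs.

Later work gives holonomy formulas and cochain models in degrees at most 2 [M1, M2], differential models for Anderson duals [YY], and an index interpretation in degree 0 on spin$^c$ manifolds [W]. Randal-Williams [RW] studies the divisibility of $\int_{E/S}L_k$ for block bundles.

To my knowledge, the only general result with values in ordinary differential cocycles for $i>2$ comes from clearing denominators. It has level $8\mu_k$, where
$$\mu_k=\prod_{p\text{ odd}}p^{\lfloor 2k/(p-1)\rfloor}$$
is the denominator of $L_k$ [H, §1.5]. These levels are $24,\ 360,\ 7560,\ 113400,\dots$ for $k=1,2,3,4,\dots$.

### 1.3. New results

Products below run over odd primes. For $i\ge0$ and $m=\lfloor i/2\rfloor$, put
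$$d(k,i)=\varepsilon_i\prod_p p^{\min\{\operatorname{ord}_p(m!),\ \lfloor 2k/(p-1)\rfloor\}},\qquad 
\varepsilon_i=\begin{cases}1&i\le3,\\2&i=4,\\4&i\ge5.\end{cases}$$
For $n\ge0$ and $m=\lfloor n/2\rfloor$, put
$$D(k,n)=2^{\min\{m,2\}}\prod_p p^{\min\{\operatorname{ord}_p(m!)+1,\ \lfloor m/(p-1)\rfloor,\ \lfloor 2k/(p-1)\rfloor\}}.$$

**Theorem 1.** *Let $k\ge1$ and $i\ge0$, with $(k,i)\ne(1,5),(1,6),(1,7)$. There are functors of level $N$ on all families of degree $i$ satisfying (i)–(iii) if and only if $d(k,i)$ divides $N$. Necessity follows from (i) alone.*

The three excluded pairs have negative relative dimension. For them we prove sufficiency, and necessity up to a factor of 2.

**Theorem 2.** *Let $k\ge1$ and $n\ge0$. There are functors of level $N$ on all families of degree at most $n$ satisfying (i)–(v) if and only if $D(k,n)$ divides $N$. Necessity follows from (i), (iii), and (iv) for finite cyclic coverings.*

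**Theorem 3.** *There are functors of level 1 in all degrees $i\le3$ which satisfy (i)–(iii) and agree with those of [HS] for $i\le2$. Their doubles satisfy (iv) and (v).*

In particular, a family of $(4k-3)$-manifolds with Wu structure determines an ordinary gerbe with connection on its base.

For non-negative relative dimension ($i\le4k$), both constants are independent of $k$:

| $i$ | 0, 1 | 2, 3 | 4 | 5 | 6, 7 | 8, 9 | 10, 11 | 12, 13 |
|---|---|---|---|---|---|---|---|---|
| $d(k,i)$ | 1 | 1 | 2 | 4 | 12 | 12 | 60 | 180 |
| $D(k,i)$ | 1 | 2 | 12 | 12 | 12 | 180 | 180 | 3780 |

Optimality refers to the class of maps in [HS, Theorem 2.17], which need not be fibre bundles.

The geometric apparatus is taken from [HS]. At odd primes we use Sullivan's orientation and Adams's integrality theorem. The odd exponents, and the reduction to cyclic coverings, are modelled on the work of Fulton and MacPherson [FM] on Newton classes and transfers. Here we need a version for null-homotopies and for all stable maps.

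## 2. Reduction to homotopy theory

### 2.1. Trivializations

Let $A$ be $\mathbb Q/\mathbb Z$ or $\mathbb Z/p^\infty$, so that $H^*(-;A)=\operatorname{Hom}(H_*(-;\mathbb Z),A)$. Let $a:R\to HA$ be a map of spectra, and put $Y=\Omega^\infty\Sigma^nR$. An *$n$-trivialization* of $a$ is a homotopy class $\theta$ of null-homotopies of
$$\Sigma^\infty Y\to\Sigma^nR\to\Sigma^nHA.$$
One exists if and only if this class vanishes on $\tilde H_n(Y;\mathbb Z)$. In that case the $n$-trivializations form a torsor under $\tilde H^{n-1}(Y;A)$.

Let $P$ be a pointed space and $y:\Sigma^\infty P\to\Sigma^nR$ a map. Pulling $\theta$ back along the adjoint $P\to Y$ gives a null-homotopy $\theta(y)$ of $ay$. For a stable map $g:\Sigma^\infty P'\to\Sigma^\infty P$, define the *defect*
$$\partial(y,g)=\theta(yg)-\theta(y)\circ g\ \in\ \tilde H^{n-1}(P';A).$$
It vanishes when $g$ is induced by a map of spaces, and it satisfies
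$$\partial(y,gg')=\partial(yg,g')+g'^*\partial(y,g).\tag{1}$$

Call $\theta$ *transitive* if all defects vanish, and *additive* if $\theta(y+y')=\theta(y)+\theta(y')$ for all $y,y'$. The following facts are immediate.

* A transitive $\theta$ is additive. To see this, take for $g$ the stable pinch map $P\to P\vee P$.
* If $\theta$ is additive, then $\partial(y,g)$ is additive in $g$.
* Both properties are preserved by sums, by multiples, and by pullback along maps of spectra $R'\to R$.
* These notions depend only on $\tau_{\ge-n}R$. A null-homotopy of $a$ on this spectrum gives a transitive $n$-trivialization.

### 2.2. The input from Hopkins–Singer

Let $X=MSO\langle\beta\nu_{2k}\rangle$ be the Thom spectrum for integral Wu structures, with its involution $\lambda\mapsto-\lambda$ [HS, §5.1]. Put
$$T=\Sigma^{-4k}X_{h\mathbb Z/2},\qquad \alpha=U\cdot\frac{\lambda^2-L_k}{8}\in H^0(T;\mathbb Q),$$
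where $U$ is the Thom class. Let $\bar\alpha$ be the reduction of $\alpha$ modulo $\mathbb Z$.

By [HS, §5.1], $\alpha$ takes integer values on $\pi_0T$, and so it factors as $T\to\tilde I\to H\mathbb Q$. The spectrum $\tilde I$ has no positive homotopy groups, and
$$\pi_0\tilde I=\mathbb Z,\qquad \pi_{-1}\tilde I=0,\qquad \pi_{-2}\tilde I=\pi_{-3}\tilde I=\mathbb Z/2.$$

Put $\mathcal C^i(S;\Lambda)=\operatorname{Map}(S,K(\Lambda,i))$. For $\Lambda=\mathbb Z,\mathbb Q$, let $\mathcal D^i(S;\Lambda)$ be the homotopy pullback of
$$\mathcal C^i(S;\Lambda)\to\mathcal C^i(S;\mathbb R)\leftarrow\Omega^i_{\rm cl}(S),$$
where the set of closed forms is discrete. Its fundamental groupoid is $\check{\mathcal H}^i(S;\Lambda)$ [HS, §4.1 and Appendix D]. By construction there is a fibre sequence
$$\mathcal D^i(S;\mathbb Z)\to\mathcal D^i(S;\mathbb Q)\to\mathcal C^i(S;\mathbb Q/\mathbb Z),\tag{2}$$
compatible with sums, restriction and integration.

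Let $\mathcal W$ be the space of differential Wu structures on a family $E/S$ of degree $i$. Its fundamental groupoid is $\check{\mathcal H}^{2k}_\nu(E)$. We use the following part of the proof of [HS, Proposition 5.8], which involves neither $\tilde I$ nor a bound on $i$.

The Pontryagin–Thom construction maps $\mathcal W$ to the space of differential functions from $S$ to $(\Omega^\infty\Sigma^iT,\alpha)$. In other words, it gives maps
$$y:\mathcal W\to\operatorname{Map}(S,\Omega^\infty\Sigma^iT),\qquad r:\mathcal W\to\mathcal D^i(S;\mathbb Q),$$
with $r(\lambda)=\frac18\int_{E/S}(\lambda\cup\lambda-\check L)$, and an identification of the rational cocycle underlying $r$ with $\alpha y$. The pair $(y,r)$, together with this identification, has three properties.

* (a) It factors through the homotopy orbits of $\lambda\mapsto-\lambda$.
* (b) It commutes with base change.
* (c) In the situation of (iv), let $\ell=\dim B-\dim S$, and let $g:\Sigma^\ell\Sigma^\infty S_+\to\Sigma^\infty B_+$ be the collapse map. Then $(y,r)_{E/S}\simeq(y_{E/B}\circ g,\ \int_{B/S}r_{E/B})$.

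**Proposition 4.** *An $n$-trivialization $\theta$ of $N\bar\alpha$ gives functors of level $N$ in all degrees $i\le n$ satisfying (i)–(iii). If $\theta$ is transitive, they also satisfy (iv) and (v).*

*Proof.* Fix a representative of $\theta$. Regard $y(\lambda)$ as a map $\Sigma^\infty\Sigma^{n-i}S_+\to\Sigma^nT$. Then $\theta(y(\lambda))$ is a path from the image of $Nr(\lambda)$ in $\mathcal C^i(S;\mathbb Q/\mathbb Z)$ to zero. By (2), the formula
$$\kappa(\lambda)=\big(Nr(\lambda),\ \theta(y(\lambda))\big)$$
defines a map $\mathcal W\to\mathcal D^i(S;\mathbb Z)$. Pass to fundamental groupoids.

Property (i) holds by construction, and (iii) follows from (b). By (a), a path in $E\mathbb Z/2$ from a point to its antipode gives $\tau(\lambda)$. This path followed by its translate bounds a disc, so $\tau(\lambda)\tau(-\lambda)=\mathrm{id}$. This proves (ii).

Now assume that $\theta$ is transitive. By (c), the two sides of (iv) lift the same map to $\mathcal D^*(S;\mathbb Q)$. The lifts are given by $\theta(yg)$ and $\theta(y)\circ g$. Apply transitivity with
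$$P=\Sigma^{n-i}(\mathcal W\times B)_+,\qquad P'=\Sigma^{n-i+\ell}(\mathcal W\times S)_+,$$
where $i$ is the degree of $E/B$. The two lifts are then homotopic as maps out of $\mathcal W$, which gives the natural isomorphism (iv).

For (v), the second difference of $r(\lambda-2x)$ is
$$\tfrac12\int_{E/S}(x\cup x'+x'\cup x)\cong\int_{E/S}x\cup x'.\tag{3}$$
So we must again compare two lifts in (2).

Put $K=K(\mathbb Z,2k)$ and $Z'=\Sigma^{-4k}X\wedge(K\times K)_+$. The four Wu structures in (v) define four maps $Z'\to T$. Their alternating sum factors through a map $b$ on the summand $Z=\Sigma^{-4k}X\wedge K\wedge K$, and $\alpha b\simeq Uxx'$. The rational cohomology of $Z'$ lies in even degrees, so $H^{-1}(Z';\mathbb Q)=0$. Hence this homotopy agrees with the one underlying (3).

By additivity, the lift on the left of (v) is given by $b^*\theta$. The lift on the right is given by the integral class $NUxx'$. These are two $n$-trivializations of the same class on $Z$. Since $Z$ is connective, $\tilde H^{n-1}(\Omega^\infty\Sigma^nZ;\mathbb Q/\mathbb Z)=0$, so they agree. ∎

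## 3. A transfer lemma

**Lemma 5.** *Let $A=\mathbb Z/p^\infty$ and $n\ge2$, and let $\theta$ be an additive $n$-trivialization of $a:R\to HA$.*

1. *Suppose $\partial(y,\mathrm{tr})=0$ for all $y$ whenever $\mathrm{tr}$ is the transfer of a principal $C_p$-bundle. Then $\theta$ is transitive.*
2. *The trivialization $p\theta$ of $pa$ is always transitive.*

*Proof.* (1) First let $\mathrm{tr}:\Sigma^\infty S_+\to\Sigma^\infty B_+$ be the transfer of an $s$-sheeted covering $B\to S$. By equation (1), its defect is natural under pullback of coverings.

Pull back to the covering of $S$ associated with a Sylow $p$-subgroup of $\Sigma_s$. That covering has degree prime to $p$, so the pullback is injective on $H^*(-;A)$. We may therefore assume that the monodromy group is a $p$-group. Over each component of $S$, the covering is then a disjoint union of towers of principal $C_p$-bundles. Its defect vanishes by the hypothesis, equation (1) and additivity.

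Now let $g:\Sigma^\infty P'\to\Sigma^\infty P$ be arbitrary. The map of spaces $P_+\to P$ has a stable section, so by equation (1) we may assume $P=B_+$. The defect is then pulled back from a universal class $\xi\in H^{n-1}(Q(B_+);A)$, where $Q=\Omega^\infty\Sigma^\infty$. By additivity $\xi$ is primitive. As $n-1>0$, it is invariant under translations.

The restriction of $\xi$ to $\coprod_sE\Sigma_s\times_{\Sigma_s}B^s$ is the defect of the tautological finite covering, so it is zero. By the Barratt–Priddy–Quillen–Segal theorem and the group completion theorem [Se, McS], the homology of $Q(B_+)$ is generated by translates of classes from this space. Hence $\xi=0$.

(2) Let $\pi:B\to S$ be a principal $C_p$-bundle with defect $\partial$. The pullback of the bundle along $\pi$ is trivial, so $\pi^*\partial=0$ by additivity. Therefore $p\partial=\mathrm{tr}^*\pi^*\partial=0$. Now apply part (1) to $p\theta$. ∎

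## 4. Existence

### 4.1. Degrees at most 3

Let $\gamma$ be the composite $\tilde I\to H\mathbb Q\to H(\mathbb Q/\mathbb Z)$. It pulls back to $\bar\alpha$. Since $\tau_{\ge-1}\tilde I=H\mathbb Z$, the class $\gamma$ has a transitive 1-trivialization. This proves Theorem 2 for $n\le1$.

*Proof of Theorem 3.* Put $Y=\Omega^\infty\Sigma^3\tilde I$. Every class in $H_3(Y;\mathbb Z)$ is represented by a closed oriented 3-manifold, which is parallelizable. So every class comes from $\pi_3^s(Y)$. On this group $\gamma$ vanishes, because it vanishes on $\pi_0\tilde I$. Hence $\gamma$ has a 3-trivialization $\theta$.

Each component of $Y$ has $\pi_1=\mathbb Z/2$ and $\pi_2=0$. Thus $H_2(Y;\mathbb Z)=0$, and 3-trivializations on $\tilde I$ are unique. The same uniqueness holds in degrees $i\le2$, where the spaces are $\mathbb Z$, $K(\mathbb Z,1)$ and $K(\mathbb Z,2)\times\mathbb Z/2$. So in these degrees Proposition 4 recovers the functors of [HS].

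It remains to show that $2\theta$ is transitive. By uniqueness, it suffices to find some transitive 3-trivialization of $2\gamma$.

For $R=\tau_{\ge-2}\tilde I$, the Atiyah–Hirzebruch spectral sequence gives an exact sequence
$$\pi_0R\to H_0(R;\mathbb Z)\to\pi_{-2}R\otimes\mathbb Z/2.$$
So $2\gamma$ vanishes on $R$. On $\tau_{\ge-3}\tilde I$ it therefore factors through a map $a:\Sigma^{-3}H\mathbb Z/2\to H(\mathbb Q/\mathbb Z)$. The source is 2-primary, so we may take the coefficients of $a$ to be $A=\mathbb Z/2^\infty$.

The space $\Omega^\infty H\mathbb Z/2$ is discrete. Hence $a$ has a unique 3-trivialization, and it is additive. Consider a double covering $B\to S$ with $S$ connected, and a map $y:B\to\mathbb Z/2$. If the covering is trivial, the defect is zero by additivity. Otherwise $y$ is constant, and the defect is pulled back from $H^2(BC_2;A)=0$. By Lemma 5(1), the trivialization is transitive. ∎

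This also proves sufficiency in Theorems 1 and 2 in degrees at most 3.

For the rest of §4 let $n\ge4$ and $m=\lfloor n/2\rfloor$. Let $\bar\alpha_p$ be the reduction of $\alpha$ modulo $\mathbb Z_{(p)}$. Since $8\mu_k\alpha$ is integral, $\bar\alpha$ is the finite sum of the $\bar\alpha_p$. We can therefore construct trivializations one prime at a time.

### 4.2. The prime 2

**Lemma 6.** *The class $4\bar\alpha_2$ is zero on $T$. The class $2\bar\alpha_2$ has a 4-trivialization.*

*Proof.* The first claim follows from the congruence $L_k\equiv v_{2k}^2\pmod 2$ on integral cycles [MS], whose proof we recall.

Each $w_j^2$ is the reduction of a Chern class of the complexification. So $v_{2k}^2$ is the reduction of an integral class $V$ which, modulo torsion, is an integral polynomial in the Pontryagin classes. On a sum of oriented plane bundles with Euler classes $x_a$,
$$v^2=\prod_a(1+x_a^2+x_a^4+x_a^8+\cdots).$$
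For $j\geq1$, the coefficient of $x^{2j}$ in $x/\tanh x$ is $2^{2j}B_{2j}/(2j)!$. Its 2-adic valuation is one less than the binary digit sum of $j$. It is therefore 2-integral, and it is a unit exactly when $j$ is a power of 2. Hence $L_k-V\in2\mathbb Z_{(2)}[p_1,p_2,\dots]$.

Since $\lambda^2$ also reduces to $v_{2k}^2$, the class $4\alpha$ is 2-integral on $H_0(T;\mathbb Z)$. This proves the first claim.

For the second claim, it suffices to show that $2H_4(Y;\mathbb Z)$ lies in the image of $\pi_4^s(Y)$ for every space $Y$, because $\alpha$ is integral on $\pi_0T$.

Represent a class by a closed oriented 4-manifold $S\to Y$. Choose a complex line bundle $\mathcal L$ with $c_1(\mathcal L)\equiv w_2(S)$, and a section $s$ of $\mathcal L^2$ transverse to zero. The branched double covering $S'=\{z\in\mathcal L:z^2=s\}$ has stable tangent bundle $TS+\mathcal L-\mathcal L^2$, so it is spin. By Rokhlin's theorem, connected sum with copies of $\pm K3$ makes the signature of each component zero. The resulting manifold is stably parallelizable and maps to $S$ with degree 2. ∎

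Thus $4\bar\alpha_2$ has a transitive $n$-trivialization for every $n$. Lemma 6 gives the required power of 2 in both theorems.

### 4.3. Odd primes

**Lemma 7.** *Let $p$ be odd and $e=\operatorname{ord}_p(m!)$.*

1. *The class $p^{\lfloor\min(m,2k)/(p-1)\rfloor}\bar\alpha_p$ has a transitive $n$-trivialization.*
2. *The class $p^e\bar\alpha_p$ has an additive $n$-trivialization.*
3. *The class $p^{e+1}\bar\alpha_p$ has a transitive $n$-trivialization.*

*Proof.* The complexified Sullivan orientation $MSO\to KU[\frac12]$ has Chern character $U\cdot L$, where $L$ is evaluated on the negative of the universal normal bundle (see [RW, §3.1]). The class $\lambda^2/8$ is $p$-integral. So, up to the unit $-1/8$, the class $\bar\alpha_p$ is pulled back along
$$T\to\Sigma^{-4k}MSO\to\Sigma^{-4k}KU_{(p)}\simeq KU_{(p)}$$
from the degree-zero component of the Chern character, reduced modulo $\mathbb Z_{(p)}$.

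(1) Put $t=\min(m,2k)$. On $\tau_{\ge-n}T$, the displayed map factors through $\tau_{\ge-2t}KU_{(p)}=\Sigma^{-2t}ku_{(p)}$. Adams's theorem [A] says that $p^{\lfloor t/(p-1)\rfloor}\mathrm{ch}_t\in H^{2t}(ku;\mathbb Q)$ is $p$-integral. So the class in (1) is null on $\tau_{\ge-n}T$.

(2) It suffices to work on $Y=\Omega^\infty\Sigma^nKU_{(p)}$. Put $A=\mathbb Z/p^\infty$.

If $n=2m$, then $Y=\mathbb Z_{(p)}\times BU_{(p)}$ and the class is $\mathrm{ch}_m$. Since $m!\,\mathrm{ch}_m$ is integral, a trivialization exists. It is additive because $H^{n-1}(Y\times Y;A)=0$.

If $n=2m+1$, then $Y$ is the $p$-localized infinite unitary group. The class is the cohomology suspension of
$$\mathrm{ch}_{m+1}=(-1)^mc_{m+1}/m!+\text{decomposables}.$$
Suspension kills decomposables, so again a trivialization $\theta$ exists. The difference $\theta(y+y')-\theta(y)-\theta(y')$ is a normalized symmetric 2-cocycle in $(y,y')$. It is represented by a class
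$$\delta\in H^{n-1}(Y\times Y;A)=\operatorname{Hom}((H\otimes H)_{n-1},A),\qquad H=H_*(Y;\mathbb Z_{(p)}).$$

Let $\epsilon$ be the augmentation of the Pontryagin ring $H$. Place $A$ in degree $n-1$, and define a product on $H\oplus A$ by
$$(x,a)(x',a')=\big(xx',\ \epsilon(x)a'+\epsilon(x')a+\delta(x\otimes x')\big).$$
The cocycle identity makes this product associative, and symmetry makes it graded commutative.

The ring $H$ is an exterior algebra on odd generators. As $p$ is odd, it is a free graded commutative $\mathbb Z_{(p)}$-algebra. So the projection $H\oplus A\to H$ has an algebra section $x\mapsto(x,\phi(x))$. The resulting class $\phi\in H^{n-1}(Y;A)$ satisfies
$$\delta(y,y')=\phi(y+y')-\phi(y)-\phi(y').$$
Hence $\theta-\phi$ is additive.

(3) Combine part (2) with Lemma 5(2). ∎

By Lemmas 6 and 7, $d(k,n)\bar\alpha$ has an $n$-trivialization, and $D(k,n)\bar\alpha$ has a transitive one. The same then holds for their multiples. Proposition 4 proves sufficiency in Theorems 1 and 2.

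## 5. Optimality

### 5.1. Preliminaries

Let $M$ be a closed oriented $4k$-manifold, $\xi$ an oriented stable bundle on $M$, and $\lambda$ an integral lift of $v_{2k}(\xi)$. Put
$$\alpha(M,\xi,\lambda)=\tfrac18\langle\lambda^2-L_k(\xi),[M]\rangle.$$

**Lemma 8.** *Suppose $\dim M=4k_0$, and that $v_{2r}(\xi)$ has an integral lift $\lambda_{2r}$ for each $r\ge k_0$. For $k\ge k_0$ put $G=(\mathbb{CP}^2)^{k-k_0}$. Then $v_{2k}(\xi\oplus TG)$ has an integral lift $\lambda$ with*
$$\alpha(M\times G,\xi\oplus TG,\lambda)=\alpha(M,\xi,\lambda_{2k_0}).$$

*Proof.* We have $v(TG)=\prod_a(1+h_a)$, where the $h_a$ are the hyperplane classes. Take
$$\lambda=\sum_{I\subset\{1,\dots,k-k_0\}}\lambda_{2k-2|I|}\prod_{a\in I}h_a.$$
The coefficient of $\prod_a h_a^2$ in $\lambda^2$ is $\lambda_{2k_0}^2$. The $L$-number is unchanged because $G$ has signature 1. ∎

Write $[x^q]$ for the coefficient of $x^q$ in a power series.

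**Lemma 9.** *Let $p$ be odd.*

1. *If $q$ is a power of $p$, then $[x^q]\tanh x$ has $p$-adic valuation $-(q-1)/(p-1)$.*
2. *If $j$ is a sum of $p-1$ powers of $p$, then $[x^j]\dfrac{\tanh px}{\tanh x}$ has $p$-adic valuation $1-j/(p-1)$.*

*Proof.* Work modulo $p$ in the ring of series $\sum a_nx^n/n!$ with $a_n\in\mathbb Z_{(p)}$. Put $z=e^{2x}$. Then $z^p\equiv1$ and $(z+1)^p\equiv2$.

It follows that $\tanh x=(z-1)/(z+1)$ is congruent to a polynomial $\sum c_bz^b$. Its coefficients therefore satisfy $a_n\equiv\sum c_b(2b)^n$. By Fermat's theorem, $a_q\equiv a_1=1$. Since $\operatorname{ord}_p(q!)=(q-1)/(p-1)$, this proves (1).

Similarly,
$$\frac{\tanh px}{\tanh x}=(1+z+\dots+z^{p-1})\frac{z+1}{z^p+1}\equiv1+z+\dots+z^{p-1}.$$
As $p-1$ divides $j$, we get $a_j\equiv\sum_{b=0}^{p-1}(2b)^j\equiv-1$. The base-$p$ digit sum of $j$ is $p-1$, so $\operatorname{ord}_p(j!)=j/(p-1)-1$. This proves (2). ∎

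We also use the following observation.

$(*)$ If $0\le r\le\operatorname{ord}_p(m!)$, then $m$ is a sum of exactly $m-r(p-1)$ powers of $p$.

For $r=\operatorname{ord}_p(m!)$ this is the base-$p$ expansion, by Legendre's formula. Splitting a power $p^a>1$ into $p$ copies of $p^{a-1}$ lowers $r$ by one.

Finally, for a product of hyperplane inclusions $\varphi:\prod_a\mathbb{CP}^{q_a-1}\to\prod_a\mathbb{CP}^{q_a}$ we have
$$\Big\langle L(T_\varphi),\ \big[\textstyle\prod_a\mathbb{CP}^{q_a-1}\big]\Big\rangle=\prod_a[x^{q_a}]\tanh x.\tag{4}$$

### 5.2. Necessity in Theorem 1

Let $f:E^{4k}\to S^i$ be a map of closed oriented manifolds, and let $\lambda$ be an integral lift of $v_{2k}(T_f)$. These data refine to a family with a differential Wu structure. Evaluating the characteristic class of $\kappa(\lambda)$ on $[S]$ and using (i) gives
$$N\alpha(E,T_f,\lambda)\in\mathbb Z.$$
Composing $f$ with $S\hookrightarrow S\times S^1$ raises $i$ by one and preserves $\alpha$. Lemma 8 raises $k$ and preserves $i$ and $\alpha$; its hypothesis holds in each example below. So the following four examples suffice.

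**Odd primes.** Let $m=\lfloor i/2\rfloor$ and $r=\operatorname{ord}_pd(k,i)$, and suppose $r\ge1$. By $(*)$, write $m=\sum q_a$ as a sum of $m-r(p-1)$ powers of $p$. Take the map $\varphi$ of (4).

Its source has complex dimension $r(p-1)$, which is even and at most $2k$. All its Wu classes have integral lifts. By Lemma 9(1), its $L$-number has valuation $-r$. Hence so does $\alpha$, and $p^r\mid N$.

**The prime 2, with $k=1$ and $i=4$.** Take the identity map of $\mathbb{CP}^2$ and $\lambda=2h$. Then $\alpha=1/2$. So level 1 fails in degree 4 even for product bundles.

**The prime 2, with $k=1$ and $i=8$.** Take $\mathbb{CP}^1\times\mathbb{CP}^1\subset\mathbb{CP}^2\times\mathbb{CP}^2$ and $\lambda=h_1+h_2$. Then $\alpha=1/4$.

**The prime 2, with $k=2$ and $i=5$.** Let $\mathfrak P$ be the Pontryagin square, and let $\iota:\mathbb Z/2\to\mathbb Z/4$ be the inclusion. For mod 2 classes $x,y$ of degree 2, the classical product formula [T] reads
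$$\mathfrak P(xy)=\mathfrak P(x)\mathfrak P(y)+\iota\big(\mathrm{Sq}^1x\cdot y\,\mathrm{Sq}^1y+x\,\mathrm{Sq}^1x\cdot\mathrm{Sq}^1y\big).\tag{5}$$

Let $W=SU(3)/SO(3)$ be the Wu manifold. It is a simply connected 5-manifold with $H_2(W)=\mathbb Z/2$ and $H_3(W)=H_4(W)=0$. With $w=w_2(W)$, we have $v(W)=1+w$ and $w\,\mathrm{Sq}^1w\ne0$. Complex conjugation induces a diffeomorphism $\sigma$ of $W$. It reverses orientation, since its derivative at the base point is $-1$.

Let $Z$ be the mapping torus of a reflection $\rho$ of $S^2$. The generator of $\pi_2W$ has order 2, so it extends to a map $\psi:Z\to W$. The class $\psi^*w$ is nonzero on the fibre $S^2$. Hence
$$\mathrm{Sq}^1\psi^*w=w_1(Z)\,\psi^*w\ne0.$$

The mapping torus $E_0$ of $\sigma\times\rho$ is an oriented 8-manifold, which fibres over $Z$ with fibre $W$. Let $f_0$ be the composite $E_0\to Z\to W$. Put $x=f_0^*w$ and $y=w_2(T_{f_0})$.

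Since $x$ comes from a 3-manifold, $\mathfrak P(x)=0$ and $x\,\mathrm{Sq}^1x=0$. The class $\mathrm{Sq}^1x$ is dual to a fibre $W$, and $y$ restricts to $w$ on that fibre. So (5) gives
$$\langle\mathfrak P(xy),[E_0]\rangle=2\in\mathbb Z/4.\tag{6}$$

By surgery below the middle dimension [K, §3], $(E_0,f_0)$ is oriented bordant to a pair $(E,f)$ for which the map $E\to BSO\times W$, given by the normal bundle and $f$, is 4-connected. Define $x$ and $y$ on $E$ in the same way. Equation (6) is bordism invariant, so it holds on $E$.

Both $BSO$ and $W$ have $H_1=H_3=0$. Thus $H_1(E)=H_3(E)=0$, and by duality $H^7(E;\mathbb Z)=H^5(E;\mathbb Z)=0$. So all mod 2 classes of degrees 4, 6 and 8 on $E$ have integral lifts.

Choose integral lifts $\lambda_0$ of $v_4(E)$ and $z$ of $xy$. Since $v(E)=v(T_f)(1+x)$, the class $\lambda=\lambda_0+z$ lifts $v_4(T_f)$. Evaluating on $[E]$, we have:

* $L_2(T_f)=\operatorname{sign}E$, since $W$ is a rational homology sphere;
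* $\lambda_0^2\equiv\operatorname{sign}E\pmod8$ and $\lambda_0z\equiv z^2\pmod2$, since $\lambda_0$ is characteristic;
* $z^2\equiv2\pmod4$, by (6).

Therefore
$$8\alpha(E,T_f,\lambda)=(\lambda_0^2-\operatorname{sign}E)+2\lambda_0z+z^2\equiv2\pmod4,$$
and $4\mid N$. This completes the proof of Theorem 1. ∎

### 5.3. Necessity in Theorem 2

Assume that functors of level $N$ in degree $2m$ satisfy (i), (iii), and (iv) for finite cyclic coverings. Let $c(E/S,\lambda)\in H^{2m}(S;\mathbb Z)$ be the characteristic class of $\kappa_{E/S}(\lambda)$.

Take the ambient Euclidean dimension in the $\check H$-orientations to be large. Then any two choices of auxiliary data on the same oriented map are the ends of a family over $S\times[0,1]$, and a Wu structure on one end extends over this family. By (iii), the classes $c$ at the two ends agree.

In particular, if $E\to S$ factors through a finite cyclic covering $B\to S$, we may compute $c$ using the composite data. By (iv), $c(E/S,\lambda)$ then lies in the image of the transfer from $H^{2m}(B;\mathbb Z)$.

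**Lemma 10.** *Let $p$ be any prime and $j\ge1$. Let $\varphi:F\to P$ be a smooth map between products of complex projective spaces, of complex dimensions $2k-j$ and $m-j$ respectively. On $\mathbb{CP}^j\times F$ put*
$$\xi=(\mathcal O(1)-\mathcal O(p))\oplus T_\varphi,$$
*and let $\lambda$ be an integral lift of $v_{2k}(\xi)$. Then*
$$N\alpha(\mathbb{CP}^j\times F,\xi,\lambda)\in\mathbb Z.$$

*Proof.* Write $a=\alpha(\mathbb{CP}^j\times F,\xi,\lambda)$. Let $\mathbb D_1\subset\mathcal O(1)$ and $\mathbb D_p\subset\mathcal O(p)$ be the disc bundles over $\mathbb{CP}^j$ of radii $2$ and $2^p$. The map $\pi:\mathbb D_1\to\mathbb D_p$, $z\mapsto z^p$, is neat and has degree $p$. Consider
$$f=\pi\times\varphi:\ \mathbb D_1\times F\to\mathbb D_p\times P.$$
This is a family of degree $2m$, and $T_f$ is the pullback of $\xi$. Give it the pullback of $\lambda$.

The group $H^{2m}(\mathbb D_p\times P;\mathbb Z)$ is infinite cyclic. It is generated by $u^j\times o_P$, where $u$ is the hyperplane class of $\mathbb{CP}^j$ and $o_P$ is the orientation class of $P$. Since $\pi_!\pi^*=p$, property (i) gives
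$$c=pNa\cdot(u^j\times o_P),\qquad pNa\in\mathbb Z.$$

The unit sphere bundle of $\mathcal O(p)$ is the lens space $S^{2j+1}/C_p$. Restrict the family to $(S^{2j+1}/C_p)\times P$, to which $f$ is transverse. There $u^j\times o_P$ has order exactly $p$.

The restricted family factors through the cyclic covering with total space $S^{2j+1}\times P$. We have $H^{2m}(S^{2j+1}\times P;\mathbb Z)=0$, because $P$ has only even cohomology and $\dim P<2m$. So $c$ restricts to zero. Hence $p$ divides $pNa$, that is, $Na\in\mathbb Z$. ∎

**The prime 2.** We give examples with $k=1$ and $P$ a point. Lemma 8 extends them to every $k$.

If $n\ge2$, use Lemma 10 in degree 2 with $j=1$, $F=\mathbb{CP}^1$ and $\lambda=u+2h$. Then $\lambda^2=4uh$ and $L_1(\xi)=0$. So $\alpha=1/2$ and $2\mid N$.

If $n\ge4$, use Lemma 10 in degree 4 with $j=2$, $F$ a point and $\lambda=u$. Then $L_1(\xi)=(1-4)u^2/3=-u^2$. So $\alpha=1/4$ and $4\mid N$.

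**Odd primes.** Let $m=\lfloor n/2\rfloor$ and $e=\operatorname{ord}_pD(k,n)$, and suppose $e\ge1$. Since $e-1\le\operatorname{ord}_p(m!)$, observation $(*)$ writes $m$ as a sum of
$$s=m-(e-1)(p-1)$$
powers of $p$. Since $e(p-1)\le m$, we have $s\ge p-1$. Let $j$ be the sum of $p-1$ of these powers, and call the remaining ones $q_a$. Then
$$j+\sum_a(q_a-1)=m-(s-p+1)=e(p-1).$$
This number is even and at most $2k$.

Let $\varphi$ be the product of the inclusions $\mathbb{CP}^{q_a-1}\subset\mathbb{CP}^{q_a}$ and the constant map on $(\mathbb{CP}^2)^{k-e(p-1)/2}$. Its source and target have the dimensions required in Lemma 10. By (4),
$$\langle L_k(\xi),[\mathbb{CP}^j\times F]\rangle=\frac1p\,[x^j]\frac{\tanh px}{\tanh x}\cdot\prod_a[x^{q_a}]\tanh x.$$
By Lemma 9, this number has valuation
$$-\frac{j+\sum_a(q_a-1)}{p-1}=-e.$$
An integral lift $\lambda$ exists because $\mathbb{CP}^j\times F$ has torsion-free cohomology, and $\lambda^2$ evaluates to an integer. So $\alpha$ has valuation $-e$, and Lemma 10 gives $p^e\mid N$. This completes the proof of Theorem 2. ∎
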